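# Steady streaming from a randomly vibrating boundary without a frequency cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a rigid cylinder, or a periodic wall of any amplitude, shaken with a narrow band random velocity in a viscous fluid. Perturbation theory predicts a mean streaming velocity that diverges logarithmically unless the spectrum is truncated at an unspecified low frequency. We treat the full two-dimensional Navier–Stokes equations, with no truncation. Let $\delta$ be the ratio of the Stokes layer thickness to the size of the boundary, and $\sigma^2$ the Reynolds number of the vibration. We prove that if $\delta\to0$ with $\sigma^2\ln(1/\delta)$ bounded, the flow is the sum of an explicit linear oscillation and a deterministic Navier–Stokes flow, with an error of order $\sigma$ in probability. The deterministic flow is driven by a slip velocity proportional to $\sigma^2\ln(1/\delta)$, which we compute. The result holds on any finite time interval and at any finite streaming Reynolds number. Near the boundary, the time average of a single realization follows a logarithmic profile.

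## 1. Introduction

This paper determines the steady flow that a curved solid boundary drives in a viscous fluid when it is shaken at random. We first construct the viscous layer next to the boundary. We then prove that the layer is stable, and finally deduce the streaming flow of the nonlinear problem.

The motivation comes from microgravity experiments. Residual accelerations on spacecraft have a broad spectrum, which Thomson et al. (1997) described by narrow band noise. We take the boundary velocity $u_0(t)$ to be such a noise, with variance $\langle u_0^2\rangle$, dominant frequency $\Omega$ and correlation time $\tau$. Its normalized power spectrum does not vanish at zero frequency, where it equals
$$P_0=\frac{\beta}{\pi(1+\beta^2)},\qquad \beta=\Omega\tau .$$

The periodic problem is classical. If the inviscid velocity along the boundary is $u_0U(x)\cos\Omega t$, the Stokes layer produces the steady slip $-(3u_0^2/4\Omega)\,U\,dU/dx$ (Schlichting 1979). The outer flow driven by this slip has been studied through formal expansions by Stuart (1966), Ilin & Sadiq (2010) and others; see Riley (2001).

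The closest work to ours is that of Volfson & Viñals (2001). They computed the stationary ensemble average of the first nonlinear correction for narrow band noise, and found that it grows logarithmically with distance from the boundary. After discarding frequencies below $\omega_c\Omega$, they obtained the slip
$$-\frac{3\langle u_0^2\rangle P_0}{2\Omega}\left[2\beta\arctan\beta-\ln\frac{\beta^2\omega_c^2}{1+\beta^2}\right]U\frac{dU}{dx}. \tag{1.1}$$
They also treated a wavy wall, to first order in its amplitude and in the nonlinearity, and showed that its wavelength screens the flow. Their analysis leaves $\omega_c$ undetermined, does not bound the neglected terms, and does not describe individual realizations.

Rigorous work on noisy boundaries has addressed other questions. Fan, Jolly & Pakzad (2021) bounded the dissipation caused by a randomly sliding flat wall. Agresti, Blessing & Luongo (2024) proved well-posedness for tangential boundary noise with Hurst index above $3/4$. In our limit the noise becomes white, and it also advects the fluid in the bulk. Logarithmically divergent boundary terms were found for other stochastic equations by Gerencsér & Hairer (2021).

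We prove that, with the whole spectrum retained, individual solutions of the Navier–Stokes equations stream with the slip
$$-\frac{3\langle u_0^2\rangle P_0}{\Omega}\,\ln\!\left(\frac{\Omega L^2}{\nu}\right)U\frac{dU}{dx}. \tag{1.2}$$
Here $L$ is the size of the boundary and $\nu$ the kinematic viscosity. The limit taken is $\Omega L^2/\nu\to\infty$, with the Reynolds number of (1.2) bounded but arbitrary. It is a weak coupling limit of the kind used for marginally relevant disorder (Caravenna, Sun & Zygouras 2017).

Section 2 states the problem and the result. Section 3 constructs an approximate solution. Section 4 contains the stability argument, whose difficulty is that the layer has bursts of large local Reynolds number over many scales. Section 5 bounds the remainder and derives the velocity profile.

## 2. Randomly vibrating curved boundary

The fluid domain $D$ is either the exterior of a smooth closed curve $\Gamma$, or the region above a smooth periodic curve $\Gamma$. The boundary translates along a fixed unit vector $e$. In the periodic case $e$ is the direction of periodicity, the flow has the period of the wall, and norms are taken over one period.

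Let $x$ be arc length along $\Gamma$, $e_x$ the unit tangent, $z$ the distance from $\Gamma$, and $\kappa(x)$ the curvature. We fix a length $L$ such that $(x,z)$ are regular coordinates for $z\le L$, and use $L$ and $L^2/\nu$ as units of length and time. The velocity $\nabla^\perp\psi$ has components $(\psi_z,-\psi_x/(1+\kappa z))$. The parameters are
$$\delta=\frac{(\nu/\Omega)^{1/2}}{L},\qquad \sigma^2=\frac{\langle u_0^2\rangle}{\Omega\nu},\qquad \Lambda=6\sigma^2P_0\ln\frac1\delta .$$
We fix $\Gamma$, $\beta$, a final time $T$ and an arbitrary number $\lambda$, and let $\delta\to0$ subject to
$$\sigma^2\ln(1/\delta)\le\lambda . \tag{2.1}$$
Positive constants $C,c$ may depend on the fixed data, but not on $\delta$ or $\sigma$. We write $X=O_P(\sigma)$ if, for every $\varepsilon>0$, there is a $C$ such that $\Pr(|X|>C\sigma)\le\varepsilon$ for all small $\delta$ and all $\sigma$ obeying (2.1). Angle brackets denote ensemble averages.

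### 2.1. Narrow band forcing

Let $\zeta$ solve
$$d\zeta=(i-\beta^{-1})\zeta\,dt+(2/\beta)^{1/2}(dW_1+i\,dW_2),\qquad\zeta(0)=0,$$
with independent Brownian motions $W_1,W_2$. After a transient, $\mathrm{Re}\,\zeta$ has the narrow band correlation $e^{-|t|/\beta}\cos t$. The velocity of the distant fluid relative to the boundary is $a(t)e$, where
$$a(t)=\sigma\delta^{-1}\,\mathrm{Re}\,\zeta(t/\delta^2).$$

We use two representations of $a$. First, after rescaling $W$, we have $a(t)=\int_0^tk(t-t')\cdot dW(t')$. The transform $K(\omega)=\int_0^\infty ke^{-i\omega t}dt$ satisfies
$$|K|\le\frac{C\sigma}{1+\delta^2|\omega|},\qquad |K'|\le C\sigma\delta^2,\qquad K(0)\cdot K(0)=2\pi\sigma^2P_0 . \tag{2.2}$$
Second, put $R_*=\sigma|\zeta(t/\delta^2)|$ and $\eta=-\sigma\delta\,\mathrm{Re}[\zeta(t/\delta^2)/(i-\beta^{-1})]$. The equation for $\zeta$ gives
$$a\,dt=dM-d\eta,\qquad |a|\le R_*/\delta,\qquad|\eta|\le\delta R_*, \tag{2.3}$$
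where $M$ is a Brownian motion of variance $2\pi\sigma^2P_0t$.

### 2.2. Governing equations and limiting flow

Let $V=\nabla^\perp\Psi$ be the potential flow that tends to $e$ at infinity, with $\Psi=0$ on $\Gamma$ and no circulation around the cylinder. On $\Gamma$ we write $V=U(x)e_x$. In the frame of the boundary the fluid velocity is $u=aV+v$. The terms in $\dot a$ and $a^2$ are gradients, so the Navier–Stokes equations with no slip become
$$\begin{gathered}\partial_tv+a(V\cdot\nabla v+v\cdot\nabla V)+v\cdot\nabla v+\nabla p=\Delta v,\qquad\nabla\cdot v=0,\\ v|_\Gamma=-aUe_x,\qquad v|_{t=0}=0 .\end{gathered} \tag{2.4}$$
The streaming flow $u^s$ is defined by the deterministic problem
$$\begin{gathered}\partial_tu^s+u^s\cdot\nabla u^s+\nabla p^s=\Delta u^s,\qquad\nabla\cdot u^s=0,\\ u^s|_\Gamma=-\Lambda UU'e_x,\qquad u^s|_{t=0}=0 .\end{gathered} \tag{2.5}$$
In dimensional form this boundary velocity is (1.2).

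Fix a smooth function $\chi(z)$ equal to $1$ for $z\le\frac12$ and supported in $z<1$. The boundary data in (2.5) are removed by subtracting $u^b=-\Lambda\nabla^\perp(\chi zUU')$. Those in (2.4) are removed by subtracting $-\nabla^\perp(\chi zU\theta)$, with $\theta$ given by (3.1) below. The usual two-dimensional theory (Temam 1977) then gives unique solutions in $C([0,T];L^2)\cap L^2(0,T;H^1)$, and $v$ depends causally on $a$.

**Theorem.** *Assume (2.1). Let $u^{\rm osc}$ be the Gaussian field of zero mean, linear in $a$, defined in (3.12). For every $t\le T$,*
$$\|u(t)-u^{\rm osc}(t)-u^s(t)\|_{L^2(D)}=O_P(\sigma). \tag{2.6}$$
*Let an overbar denote the time average over a fixed interval $[t_1,t_2]\subset[0,T]$. Then*
$$\|\overline{u-ae}-\overline{u^s}\|_{L^2(D)}=O_P(\sigma), \tag{2.7}$$
*and at every distance $\delta\le z\le\frac12$ from the boundary,*
$$\big\|\overline u-\overline{u^s}-6\sigma^2P_0\ln(1/z)\,UU'e_x\big\|_{L^2(dx)}=O_P(\sigma). \tag{2.8}$$
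*The constants do not depend on $t$ or $z$.*

If $\Lambda>0$ is held fixed and $U$ is not constant, then $u^s$ is a fixed non-zero flow, while the errors are of order $(\ln1/\delta)^{-1/2}$. Sections 3–5 prove the theorem.

## 3. Structure of the viscous layer

We subtract explicit random fields from $u$ until the remainder can be estimated in the energy norm, in the manner of Da Prato & Debussche (2002).

Write $|f|_p=\langle|f|^p\rangle^{1/p}$. A random function $f(x,z,t)$ is said to belong to $\mathcal O^n$ if, for all $l,m\ge0$, $p<\infty$ and $\varepsilon>0$,
$$\sup_{x,\;t\le T}|\partial_x^l(z\partial_z)^mf|_p\le C\sigma z^{n-\varepsilon}e^{-cz}.$$
It belongs to $\mathcal O_t^n$ if in addition
$$\sup_x\Big(\int_0^T|\partial_t\partial_x^l(z\partial_z)^mf|_p^2\,dt\Big)^{1/2}\le C\sigma\delta^{-1}z^{n-1-\varepsilon}e^{-cz}.$$
The constants may depend on $l,m,p,\varepsilon$. In both classes $\partial_z$ lowers $n$ by one, a factor $z$ raises it by one, and $\int_z^\infty$ changes it to $\min(n+1,0)$. Hölder's inequality gives $\mathcal O^n\mathcal O^{n'}\subset\mathcal O^{n+n'}$. For polynomials of bounded degree in $W$ all moments are comparable (Janson 1997), so we need only check $p=2$.

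### 3.1. Linear response

All profiles below vanish for $t\le0$. Define
$$\begin{gathered}(\partial_t-\partial_z^2+1)\theta=0,\qquad\theta(0,t)=a,\\ \Theta=\int_z^\infty\theta,\qquad\Xi=\int_z^\infty\Theta,\qquad b=\Theta(0,t).\end{gathered} \tag{3.1}$$
The damping terms here and in (3.3) belong to the approximation only. The error they cause is part of the residual estimated in §3.3.

With $\alpha=(1+i\omega)^{1/2}$, the transfer functions from $a$ to $\theta,\Theta,\Xi$ are $e^{-\alpha z}$, $e^{-\alpha z}/\alpha$ and $e^{-\alpha z}/\alpha^2$. A response with transfer function $\mathsf s$ has variance at most $\int|\mathsf s|^2|K|^2d\omega$. Hence (2.2) gives
$$\Theta,\Xi\in\mathcal O^0_t,\qquad|\theta|_p\le\frac{C\sigma}{z},\qquad|\Xi|_p\le C\sigma,\qquad|b|_p\le C\sigma\ln^{1/2}\frac1\delta\le C. \tag{3.2}$$
For the time derivatives we used $|\omega e^{-\alpha z}/\alpha|\le Ce^{-cz}/z$ and $\int|K|^2\le C\sigma^2\delta^{-2}$.

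### 3.2. Quadratic response

Let
$$\begin{gathered}(\partial_t-\partial_z^2+2)h=Q,\qquad h(0,t)=\Lambda\quad(t>0),\\ Q=a(2\theta-z\theta_z)-\theta^2+(b-\Theta)\theta_z .\end{gathered} \tag{3.3}$$
By (3.2), $Q\in a\,\mathcal O_t^{-1}+\mathcal O^{-2}$. Put $H=\int_z^\infty h$, and let $\tilde H$ solve $(\partial_t-\partial_z^2+2)\tilde H=0$ with $\tilde H(0,t)=H(0,t)$. We now show that
$$h,H,\tilde H\in\mathcal O_t^0,\qquad\tilde H_z\in\mathcal O^0,\qquad|H|_p+|\tilde H|_p\le C\sigma\quad(z\ge0). \tag{3.4}$$

*Transfer function.* For a pair of frequencies put
$$\omega=\omega_1+\omega_2,\qquad\alpha_j=\alpha(\omega_j),\qquad\gamma=(2+i\omega)^{1/2},\qquad r=\alpha_2/\alpha_1 .$$
Note that $\gamma^2=\alpha_1^2+\alpha_2^2$. The bilinear transfer function of $Q$ is
$$\hat Q=\big[2+\alpha_2z-e^{-\alpha_1z}-r(1-e^{-\alpha_1z})\big]e^{-\alpha_2z},\qquad|\hat Q|\le Ce^{-c|\alpha_2|z}.$$
The decaying solution of $(\gamma^2-\partial_z^2)\hat h=\hat Q$ with $\hat h(0)=0$ is $\hat h=h_p(z)-h_p(0)e^{-\gamma z}$, where
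$$h_p(z)=\frac1{\alpha_1^2}\Big[(2+\alpha_2z-r-2r^2)e^{-\alpha_2z}+\frac{1-r}{2r}e^{-(\alpha_1+\alpha_2)z}\Big]. \tag{3.5}$$
The Green's function of this problem is bounded by $C\min(z,z',|\gamma|^{-1})e^{-c|\gamma||z-z'|}$. Let $\mu_+$ and $\mu_-$ be the larger and the smaller of $|\gamma|$ and $|\alpha_2|$. Integration against the bound on $\hat Q$ gives
$$|\hat h|\le C\mu_+^{-2}\min(1,\mu_+z)\,e^{-c\mu_-z}. \tag{3.6}$$

The bounds on transfer functions in this subsection also hold for complex $z$ with $|\arg z|\le\pi/8$, with $|z|$ on the right. This is because the arguments of $\alpha_jz$ and $\gamma z$ then stay within $3\pi/8$. Cauchy's estimate extends the bounds to all derivatives $(z\partial_z)^m$.

*Fluctuation.* By the product formula for Wiener integrals, $h-\langle h\rangle$ is a double Wiener–Itô integral. Its variance is at most $C\iint|\hat h|^2|K(\omega_1)|^2|K(\omega_2)|^2$. We take $\omega,\omega_2$ as variables and integrate first over the one that defines $\mu_+$. This gives
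$$\operatorname{Var}h\le C\sigma^4\ln(2+1/z)\,e^{-cz}. \tag{3.7}$$
Since $|\omega\hat h|\le C(e^{-c|\gamma|z}+e^{-c|\alpha_2|z})$, we also have $\operatorname{Var}\partial_th\le C\sigma^4\delta^{-2}z^{-2}e^{-cz}$.

*Mean.* The Fourier transform of $\partial_t\langle h\rangle$ is
$$E(z,\omega)=\Lambda e^{-\gamma z}+\frac1{2\pi}\int\hat h\;K(\omega-\omega_2)\cdot K(\omega_2)\,d\omega_2 .$$
Put $\varpi=\max(|\gamma|^2,z^{-2})$ and split the integral at $|\omega_2|=4\varpi$. By (3.6), the inner part is $O(\sigma^2)$ if $|\gamma|z\le1$, and $O(\sigma^2e^{-cz}|\gamma z|^{-2})$ otherwise.

In the outer part $|\omega_1|$ and $|\omega_2|$ are comparable. Thus $|h_p(z)|\le C|\omega_2|^{-1}e^{-c|\alpha_2|z}$, and this term contributes $O(\sigma^2e^{-c|\gamma|z})$. Moreover $\alpha_1^2=-i\omega_2$ and $r=i\operatorname{sign}\omega_2$, up to relative errors $O(|\gamma|^2/|\omega_2|)$. Equation (3.5) therefore gives
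$$h_p(0)=\frac{3}{2|\omega_2|}+\frac{7i}{2\omega_2}+O\Big(\frac{|\gamma|^2}{\omega_2^2}\Big).$$
The first term is Schlichting's coefficient, and the second is odd in $\omega_2$.

For $4\varpi<|\omega_2|\le\delta^{-2}$ we may replace $K\cdot K/2\pi$ by $\sigma^2P_0$, with error $O(\sigma^2\delta^2|\omega_2|)$. The odd term then cancels. Higher frequencies contribute $O(\sigma^2)$ by (2.2). The coefficient of $-e^{-\gamma z}$ in the outer part is thus $3\sigma^2P_0\ln_+(1/\varpi\delta^2)+O(\sigma^2)$. Adding $\Lambda e^{-\gamma z}$, we find
$$E=3\sigma^2P_0\,e^{-\gamma z}\ln\min(\varpi,\delta^{-2})+O\Big(\frac{\sigma^2e^{-cz}}{1+|\gamma z|^2}\Big). \tag{3.8}$$
This cancellation of $\ln(1/\delta)$ is what fixes the value of $\Lambda$. In particular,
$$|E|\le\frac{C\sigma^2\ln(2+1/z)\,e^{-cz}}{1+|\gamma z|^2},\qquad\langle h\rangle=\frac1\pi\int E\,\frac{\sin\omega t}{\omega}\,d\omega, \tag{3.9}$$
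where the second formula uses $\langle h\rangle=0$ for $t<0$.

It follows that $|\langle h\rangle|\le C\sigma^2\ln^2(2+1/z)e^{-cz}$. By Plancherel's theorem, the norm of $\partial_t\langle h\rangle$ in $L^2(dt)$ is at most $C\sigma^2z^{-1}\ln(2+1/z)e^{-cz}$. Together with the variances, this proves (3.4) for $h$, and then for $H$ by integration.

*The profile $\tilde H$.* By (3.6) and (3.9),
$$\int\Big|\int_0^\infty\hat h\,dz\Big|^2d\omega_2\le C\,\frac{\ln(2|\gamma|)}{|\gamma|^{4}},\qquad\int_0^\infty|E|\,dz\le C\sigma^2\,\frac{\ln(2|\gamma|)}{|\gamma|}.$$
Passing from $H(0,t)$ to $\tilde H$ multiplies the transfer functions by $e^{-\gamma z}$. The formulas for the variance and the mean then give
$$|\tilde H|_2\le C\sigma^2e^{-cz},\qquad|\tilde H_z|_2\le C\sigma^2\ln^2(2+1/z)e^{-cz}.$$
Finally $\partial_t\tilde H=\tilde H_{zz}-2\tilde H\in\mathcal O^{-1}$. This completes the proof of (3.4).

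### 3.3. Composite solution

For smooth $f$ on $\Gamma$, let $\mathcal Ef$ be its bounded harmonic extension to $D$, and let $\mathcal Nf=\partial_z\mathcal Ef|_\Gamma$. The field $\nabla^\perp\mathcal Ef$ is a gradient, and it lies in $H^1\cap W^{1,\infty}$. Put
$$U_1=\mathcal NU+\tfrac12\kappa U,\qquad U_2=\mathcal NU_1,\qquad U_3=\mathcal N(UU'),$$
and define
$$\begin{aligned}\psi^\ell&=\chi\big[U\Theta-\tfrac12\kappa Uz\Theta-U_1\Xi-UU'H-z(U_2\Xi+U_3\tilde H)\big],\\ \psi^a&=a\Psi-b\,\mathcal EU+\Xi(0,t)\,\mathcal EU_1+H(0,t)\,\mathcal E(UU')+\psi^\ell .\end{aligned} \tag{3.10}$$
Substitution shows that $\psi^a=0$ and $\psi^a_z=\Lambda UU'$ on $\Gamma$. Hence $\nabla^\perp\psi^a+u^s$ satisfies the no-slip condition exactly.

Since $\psi^a-\psi^\ell$ is harmonic, the residual of $\psi^a$ in the vorticity equation is
$$\mathcal R=\Delta(\partial_t-\Delta)\psi^\ell+\frac{[\psi^a,\Delta\psi^\ell]}{1+\kappa z},\qquad[f,g]=f_zg_x-f_xg_z .$$
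We have $\Delta=\partial_z^2+\kappa\partial_z+\mathcal D$, where $\mathcal D$ is built from $\partial_x$ and $z\partial_z$ and preserves the classes.

Consider the linear term. Modulo $\mathcal O^0$, the operator $\partial_t-\Delta$ sends the first two terms of $\psi^\ell$ to $-\chi\kappa U\Theta_z$ and $+\chi\kappa U\Theta_z$, which cancel. It sends the terms containing $\Xi$ and $\tilde H$ into $\mathcal O^0$. Therefore
$$(\partial_t-\Delta)\psi^\ell\in-\chi UU'\int_z^\infty Q+\mathcal O^0,$$
and the Laplacian of this expression lies in $\chi UU'Q_z+\mathcal O^{-2}+a\,\mathcal O_t^{-1}$.

For the nonlinear term, we have $\Delta\psi^\ell\in\chi U\Theta_{zz}+\mathcal O_t^{-1}$. For $z\le1$,
$$\psi^a=U(az+\Theta-b)+az^2\Psi_2+\psi',$$
where $\Psi_2$ is smooth and deterministic. The function $\psi'$ vanishes on $\Gamma$, and the moments of $\partial_x^l\psi'_z$ are $O(z^{-\varepsilon})$. Hence the moments of $\psi'_x$ are $O(z^{1-\varepsilon})$. The same holds after applying $(z\partial_z)^m$. Modulo $\mathcal O^{-2}+a\,\mathcal O_t^{-1}$, the nonlinear term therefore equals
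$$\chi\,[U(az+\Theta-b),U\Theta_{zz}]=\chi UU'\{(az+\Theta-b)\theta_{zz}-(a-\theta)\theta_z\}=-\chi UU'Q_z .$$

The leading terms cancel, so $\mathcal R=\mathcal R_1+a\mathcal R_2$ with $\mathcal R_1\in\mathcal O^{-2}$ and $\mathcal R_2\in\mathcal O_t^{-1}$. Both are causal and supported in $z<1$. Up to a gradient, the residual of the momentum equation is then $F_1+aF_2$, where
$$F_n=-\frac{e_x}{1+\kappa z}\int_z^1(1+\kappa z')\,\mathcal R_n\,dz',\qquad F_1\in\mathcal O^{-1},\quad F_2\in\mathcal O_t^0 . \tag{3.11}$$

To summarize, put $v_1=\nabla^\perp(\chi U\Theta)$ and $V_1=\nabla^\perp\mathcal EU$. Then
$$\nabla^\perp\psi^a=u^{\rm osc}+q_1,\qquad u^{\rm osc}=aV+v_1-bV_1 . \tag{3.12}$$
By (3.2) and (3.4), the moments of $\|q_1(t)\|_{L^2}+\|q_1(t)\|_{L^4}$ are $O(\sigma)$, uniformly in $t$. At fixed $\delta$, the fields $v_1$ and $q_1$ lie almost surely in $L^2(0,T;H^1)$. Indeed $\int|\alpha||K|^2d\omega<\infty$, so $\theta_z$ and $Q$ are square integrable, and hence so is $h_z$.

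## 4. Stability of the random layer

Let $X_0$ and $X_1$ be the closures of the smooth, compactly supported solenoidal fields in $L^2$ and $H^1$, and let $X_{-1}$ be the dual of $X_1$. Let $\mathbb P$ be the projection onto $X_0$, and put $A=1-\mathbb P\Delta$ and $\|w\|_s=\|A^{s/2}w\|_{L^2}$. We use the following standard facts (Temam 1977; Sohr 2001). The projection $\mathbb P$ is bounded on $H^1$, and $\|w\|_{H^2}\le C\|Aw\|_0$. The Hardy, Ladyzhenskaya and trace inequalities read
$$\|w/z\|_{L^2(z<d)}\le C\|\nabla w\|_{L^2(z<d)}\quad(w\in X_1,\ d\le1),$$
$$\|f\|_{L^4}^2+\sup_{z\le1}\|f\|^2_{L^2(dx)}\le C\|f\|_{L^2}\|f\|_{H^1}.$$

Set $B(u,w)=\mathbb P(u\cdot\nabla w+w\cdot\nabla u)$. The large terms in the equation for a perturbation $w$ are $a\mathcal Lw$ and $\mathcal Sw$, where
$$\mathcal Lw=B(V,w),\qquad\mathcal Sw=B(v_1,w).$$
The strength of $\mathcal S$ at distance $2^{-i}$ from the boundary is measured by the local Reynolds number
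$$R_i(t)=4^{-i}\sup_{2^{-i-1}\le z\le2^{-i}}\Sigma^{1/2},\qquad\Sigma=\Theta^2+\Theta_z^2+\Theta_{zz}^2,\qquad i\ge0 .$$
The ordinary energy method needs every $R_i$ to be small at all times, which (2.1) guarantees only for small $\lambda$. We instead give each scale its own time-dependent weight. The weights vary slowly with scale, like the frequency envelopes of Tao (2001). Hairer & Rosati (2024) used a time-dependent frequency splitting in a different energy estimate.

### 4.1. Coupling between scales

Let $w_j$, $j\ge0$, be the spectral component of $w$ with $4^j\le A<4^{j+1}$. We first show that
$$|(\mathcal Lw_l,y_j)|\le C\,2^{\min(j,l)-|j-l|/2}\,\|w_l\|_0\|y_j\|_0, \tag{4.1}$$
$$|(\mathcal Sw_l,y_j)|\le C\sum_iR_i\,2^{-|i-j|/2-|i-l|/2}\,\|w_l\|_1\|y_j\|_1 . \tag{4.2}$$

For $f\in H^1$, write $\mathbb Pf=\nabla^\perp\varphi$ with $\varphi|_\Gamma=0$. Put $f'=\nabla^\perp(\chi(2^jz)\varphi)$ and $\mathfrak n^2=\|f\|_{L^2}\|f\|_{H^1}$. The trace inequality gives
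$$\|f'\|_{L^2}\le C2^{-j/2}\mathfrak n,\qquad\|f'\|_{H^1}\le C(2^{j/2}\mathfrak n+\|f\|_{H^1}).$$
Since $\mathbb Pf-f'\in X_1$, it follows that
$$\|(\mathbb Pf)_j\|_0\le C(2^{-j/2}\mathfrak n+2^{-j}\|f\|_{H^1}).$$
For $l\le j$, apply this to $f=V\cdot\nabla w_l+w_l\cdot\nabla V$, whose $L^2$ and $H^1$ norms are at most $C2^l\|w_l\|_0$ and $C4^l\|w_l\|_0$. For $l>j$, apply it to the adjoint differential operator acting on $y_j$. This proves (4.1).

Next, $v_1$ vanishes at $z=1$, so
$$|v_1|+z|\nabla v_1|\le C\sum_i2^iR_i\mathbf 1_{z\le2^{-i}} .$$
For $l\le j$, Hardy's inequality bounds the left side of (4.2) by
$$C\sum_i2^iR_i\,\|\nabla w_l\|_{L^2(z<2^{-i})}\,\|y_j\|_{L^2(z<2^{-i})}.$$
By the trace and Hardy inequalities,
$$\|\nabla w_l\|_{L^2(z<2^{-i})}\le C\min(1,2^{(l-i)/2})\|w_l\|_1,\qquad 2^i\|y_j\|_{L^2(z<2^{-i})}\le C\min(2^{i-j},2^{(j-i)/2})\|y_j\|_1 .$$
These bounds give (4.2) for $l\le j$. For $l>j$, integrate the advective term by parts and exchange the roles of the two fields.

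Call a sequence $0<m_j\le1$ *admissible* if it is eventually constant and $m_j/m_l\le2^{|j-l|/4}$. Define
$$\|w\|_{s,m}^2=\sum_jm_j\|w_j\|_s^2,\qquad(w,y)_m=\sum_jm_j(w_j,y_j).$$
Since $m_j\le(m_jm_l)^{1/2}2^{|j-l|/8}$, the Cauchy–Schwarz inequality turns (4.1) and (4.2) into
$$\|\mathcal Lw\|_{s-1,m}\le C\|w\|_{s,m}\ \ (s=0,1),\qquad\|\mathcal Sw\|_{-1,m}\le C\sup_iR_i\,\|w\|_{1,m}, \tag{4.3}$$
$$|(\mathcal Sy,y)_m|\le C\sum_{i,j}2^{-3|i-j|/8}R_i\,m_j\|y_j\|_1^2 . \tag{4.4}$$
The constants are the same for all admissible weights.

### 4.2. Size of the local Reynolds numbers

We use Gaussian concentration in the following form (Ledoux & Talagrand 1991). Let $F$ be a continuous seminorm of the path $W$. If $F\le\varsigma$ on all paths with $\int|\dot W|^2\le1$, which we call unit paths, then
$$\Pr(F>\langle F\rangle+\xi)\le e^{-\xi^2/2\varsigma^2}. \tag{4.5}$$

A *cell* of level $i$ is an interval $I=[n4^{-i},(n+1)4^{-i})$ that meets $[0,T]$. Interior estimates for the heat equation give
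$$\sup_IR_i^2\le C\int_{(n-1)4^{-i}}^{(n+1)4^{-i}}\!\int_{2^{-i-2}}^{2^{-i+1}}z\,\Sigma\,dz\,dt .$$
Since $\langle\Sigma\rangle\le C\sigma^2z^{-4}$, we obtain $\langle\sup_IR_i^2\rangle\le C\sigma^2$. On unit paths $\int a^2dt\le C\sigma^2$. Plancherel's theorem and the bound $\int_0^\infty z|\alpha|^2e^{-c|\alpha|z}dz\le C$ then give the first of the inequalities
$$\sum_i\sum_{I\text{ of level }i}\sup_IR_i^2\le C\sigma^2,\qquad\int R_*^2\,dt\le C\sigma^2\delta^2 . \tag{4.6}$$
The second, also for unit paths, follows from Young's convolution inequality.

Thus $\sup_IR_i$ has a Gaussian tail of width $C\sigma$. So does the supremum of $R_*$ over an interval of length at most $2\delta^2$.

Let $t_*$ be the first time at which $R_*$, or some $R_i$ with $2^i\le1/\delta$, reaches a level $C_0$. Only $O(\delta^{-2})$ suprema are involved. By (2.1), $\Pr(t_*\le T)\le C\delta^{cC_0^2/\lambda-2}$, and we fix $C_0$ so that this tends to zero.

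The maximum principle and the interior gradient estimate also give $R_i(t)\le C2^{-i}\sup_{t'\le t}|a|$. Hence, for $t\le t_*$,
$$R_*\le C_0,\qquad R_i\le C\min(1,2^{-i}/\delta)\quad\text{for all }i. \tag{4.7}$$

### 4.3. Weighted energy

Let $J$ be the spectral projection onto $A\le N^2$, where $N=c_0/\delta$. Put
$$\mathcal L_0=J\mathcal LJ,\qquad\mathcal I=1-\eta\mathcal L_0,\qquad\mathcal T=\mathcal I(A+\mathcal S)+a(\mathcal L-\mathcal L_0)-\eta a\,\mathcal L_0\mathcal L .$$
The operator $\mathcal T$ arises in §5.2, when the rapid advection is removed by means of (2.3).

Let $t\le t_*$. By (4.3), $\eta\mathcal L_0$ has norm at most $Cc_0$ in $\|\cdot\|_{s,m}$ for $s=0,\pm1$. We fix $c_0$ so small that this norm is at most $\frac12$ and
$$\|\mathcal I(A+\mathcal S)\mathcal I^{-1}y-(A+\mathcal S)y\|_{-1,m}\le\tfrac1{16}\|y\|_{1,m}.$$
We have $\mathcal L-\mathcal L_0=(1-J)\mathcal L+J\mathcal L(1-J)$ and $(1-J)\mathcal I^{-1}=1-J$. The last two terms of $\mathcal T$ therefore contribute to $|(\mathcal T\mathcal I^{-1}y,y)_m|$ at most
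$$\begin{aligned}&C\|y\|_{1,m}\big(|a|\,\|(1-J)y\|_{0,m}+R_*^2\|Jy\|_{1,m}\big)\\&\qquad\le\tfrac1{16}\|y\|_{1,m}^2+CR_*\sum_j\min(1,4^{-j}\delta^{-2})\,m_j\|y_j\|_1^2 .\end{aligned}$$

By (4.7), we can fix $n_0$ so that the terms of (4.4) with $|i-j|>n_0$ total at most $\frac1{16}\|y\|_{1,m}^2$. We can then choose $j_*$, with $2^{j_*}$ comparable to $1/\delta$, so that the remaining terms with $j>j_*$ in both sums also total at most $\frac1{16}\|y\|_{1,m}^2$. Put
$$\rho_j=R_*+\sum_{|i-j|\le n_0}R_i .$$
For $t\le t_*$ and every admissible weight, we have shown that
$$(\mathcal T\mathcal I^{-1}y,y)_m\ge\tfrac34\|y\|_{1,m}^2-C_1\sum_{j\le j_*}4^j\rho_jm_j\|y_j\|_0^2 . \tag{4.8}$$
The same estimates give $\|\mathcal Tw\|_{-1}\le C\|w\|_1$.

We now choose the weights. For $j\le j_*$ let
$$\phi_j(t)=\sup\Big\{\int_{t_0}^t4^{\jmath(t')}\big(2C_1\rho_{\jmath(t')}(t')-\tfrac12\big)dt'-\frac{\ln2}4\,\mathrm{TV}(\jmath)\Big\}. \tag{4.9}$$
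The supremum is over $t_0\in[0,t]$ and step functions $\jmath:[t_0,t]\to\{0,\dots,j_*\}$ with $\jmath(t)=j$, and TV denotes total variation. For $j>j_*$ put $\phi_j=\phi_{j_*}$. One may read $\phi_j$ as the largest logarithmic amplification of a disturbance that moves between scales and pays for each move.

The functions $\phi_j$ are non-negative and causal. Changing the endpoint of a path shows that $|\phi_j-\phi_l|\le\frac{\ln2}4|j-l|$. Truncating a path, or extending it at constant level, shows that $\phi_j$ is Lipschitz in time and that
$$\dot\phi_j\ge4^j(2C_1\rho_j-\tfrac12)\quad(j\le j_*),\qquad\dot\phi_j\ge-\tfrac124^j\quad(j>j_*).$$
Thus $m_j=e^{-\phi_j}$ is admissible, and (4.8) gives
$$\sum_j\dot m_j\|y_j\|_0^2-2(\mathcal T\mathcal I^{-1}y,y)_m\le-\|y\|_{1,m}^2\qquad(t\le t_*). \tag{4.10}$$

It remains to show that the weights stay bounded below. We use a counting argument of the type known for greedy lattice animals (Cox et al. 1993).

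Insert the intermediate levels at each jump of a path $\jmath$. The cells that it visits then form a chain of length
$$n\le\int4^{\jmath}dt'+2\,\mathrm{TV}(\jmath)+2 .$$
Each cell is followed by the next cell of the same level, or by an overlapping cell one level up or down. This leaves at most six choices at each step, so there are at most $C\delta^{-2}6^n$ chains of length $n$.

For a given chain, let $F$ be the sum of $4^j\int_I\rho_j\,dt$ over its distinct cells, where $j$ is the level of $I$. This is a seminorm of $W$ with $\langle F\rangle\le C\sigma n$. On unit paths, (4.6) gives
$$F^2\le n\sum_{j\le j_*}4^j\int\rho_j^2\,dt\le C\sigma^2n .$$
Apply (4.5) with $\xi^2/2\varsigma^2=2n+3\ln(1/\delta)$, and sum over all chains, noting that $6<e^2$. Outside an event of probability $C\delta$, every chain satisfies
$$F\le C\big(\sigma n+(\lambda n)^{1/2}\big).$$
The expression in braces in (4.9) is then at most
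$$C\sigma n+C(\lambda n)^{1/2}-\tfrac{\ln2}{8}(n-2).$$
Since $\sigma\to0$, this is bounded uniformly in $n$.

In summary, there is a constant $C_2$ such that
$$\Pr\Big(t_*>T\ \text{ and }\ \sup_{j,\;t\le T}\phi_j(t)<C_2\Big)\to1 . \tag{4.11}$$
On this event the weighted energy is equivalent to the ordinary one, whatever the value of $\lambda$.

## 5. Streaming in a single realization

Write $u=\nabla^\perp\psi^a+u^s+w$ and $q=q_1-bV_1$. Then $w\in L^2(0,T;X_1)$, $w(0)=0$, and
$$\partial_tw+(A+\mathcal S+a\mathcal L)w=f+ag+bg_1+\mathcal F(w), \tag{5.1}$$
where
$$f=-\mathbb PF_1-B(v_1+q_1,u^s),\qquad g=-\mathbb PF_2-\mathcal Lu^s,\qquad g_1=B(V_1,u^s),$$
$$\mathcal F(w)=w-B(q+u^s+\tfrac12w,\,w).$$

### 5.1. Forcing of the remainder

By the usual energy estimate, $w^s=u^s-u^b$ is bounded in $L^\infty(0,T;X_0)\cap L^2(0,T;X_1)$, and $\partial_tw^s$ is bounded in $L^2(0,T;X_{-1})$.

*The term $f$.* The operator $u^b\cdot\nabla$ involves only $\partial_x$ and $z\partial_z$. Hence $u^b\cdot\nabla v_1+v_1\cdot\nabla u^b$, like $F_1$, belongs to $\mathcal O^{-1}$. By Hardy's inequality, both have $X_{-1}$ norms of mean square $O(\sigma^2)$. Since $w^s$ is deterministic, (3.2) gives
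$$\langle\|B(v_1,w^s)\|_{-1}^2\rangle\le C\sigma^2\|w^s/z\|^2_{L^2(z<1)}\le C\sigma^2\|w^s\|_1^2 .$$
Also $\|B(q_1,u^s)\|_{-1}\le2\|q_1\|_{L^4}\|u^s\|_{L^4}$. Therefore
$$\Big\langle\int_0^T\|f\|_{-1}^2\,dt\Big\rangle\le C\sigma^2 . \tag{5.2}$$

*The term $bg_1$.* This term is not small, but it oscillates. Let $\partial_tZ+AZ=bg_1$ with $Z(0)=0$. Split $b=\sum_nb_n$ by restricting its transfer function to $2^n\le|\alpha|<2^{n+1}$, and split $Z$ accordingly. The process $b_n$ has variance at most $C\sigma^2$, and its covariance operator on $L^2(dt)$ has norm at most $C\sigma^24^{-n}$.

The field $g_1$ is deterministic and bounded in $L^2(0,T;X_0)$. Duhamel's formula therefore gives
$$\Big\langle\int_0^T\|Z_n\|_1^2dt\Big\rangle\le C\sigma^24^{-n}\int_0^T\!\!\int_0^t\|e^{-(t-t')A}g_1(t')\|_1^2\,dt'dt\le C\sigma^24^{-n}.$$
The equation gives $\langle\int_0^T\|\partial_tZ_n\|_{-1}^2dt\rangle\le C\sigma^2$. Since $\|Z_n\|_0^2\le2\int\|Z_n\|_1\|\partial_tZ_n\|_{-1}dt$, we obtain $\langle\sup_t\|Z_n\|_0^2\rangle\le C\sigma^22^{-n}$. The bounds on $Z_n$ can be summed over $n$.

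*The term $ag$.* Put $G=-J(\mathbb PF_2+\mathcal Lu^b+\mathcal LJw^s)$, so that
$$g-G=(1-J)g-J\mathcal L(1-J)w^s .$$
By (3.11), Hardy's inequality and (4.3), the quantity
$$\mathcal G=\|g\|_0+\|G\|_0+\delta^{-1}\|g-G\|_{-1}+\delta\|\partial_tG\|_{-1}$$
satisfies $\int_0^T|\mathcal G|_4^2\,dt\le C$.

Since $G=JG$, we have $\|\eta G\|_1\le CR_*\mathcal G$. On an interval $I$ of length between $\delta^2$ and $2\delta^2$,
$$\delta^2\sup_I\|G\|_0^2\le C\int_I\big(\|G\|_0^2+\delta^4\|\partial_tG\|_0^2\big)dt\le C\int_I\mathcal G^2dt .$$
Partitioning $[0,T]$ into such intervals gives
$$\sup_t\|\eta G\|_0^2\le C\sum_I\sup_IR_*^2\int_I\mathcal G^2dt,$$
and the right side has mean $O(\sigma^2)$ by the Cauchy–Schwarz inequality. Thus $Y=Z-\eta G$ obeys
$$\Big\langle\sup_{t\le T}\|Y\|_0^2+\int_0^T\|Y\|_1^2\,dt\Big\rangle\le C\sigma^2 . \tag{5.3}$$

### 5.2. Energy estimate

We remove the rapid terms by a corrector, as in the perturbed test function method (Kushner 1984). Set $y=\mathcal Iw-Y$, so that $y(0)=0$. Equations (2.3) and (5.1) give
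$$dy=\big[-\mathcal Tw+\mathcal I\mathcal F(w)+f_1\big]dt-(\mathcal L_0w-G)\,dM, \tag{5.4}$$
where
$$f_1=\mathcal If+a(g-G)-\eta\mathcal L_0(ag+bg_1)+AZ+\eta\,\partial_tG .$$
For $t\le t_*$ we have $w=\mathcal I^{-1}(y+Y)$ and
$$\|f_1\|_{-1}\le C\big(\|f\|_{-1}+\|Z\|_1+R_*\mathcal G+\delta R_*|b|\,\|g_1\|_0\big).$$
By §5.1, the time integral of the square of the right side has mean $O(\sigma^2)$.

Let $\Upsilon=1+\|q+u^s\|_{L^4}^4$, so that $\langle\int_0^T\Upsilon\,dt\rangle\le C$. For any $\varepsilon>0$, Ladyzhenskaya's inequality gives
$$\|\mathcal F(w)\|_{-1}\le(\varepsilon+C\|w\|_0)\|w\|_1+C_\varepsilon\Upsilon^{1/2}\|w\|_0 .$$

Let $t_{**}$ be the earliest of $T$, $t_*$, the first time some $\phi_j$ reaches $C_2$, and the first time $\|w\|_0$ reaches a constant $c_2$. Before $t_{**}$ we have $e^{-C_2}\le m_j\le1$.

We apply Itô's formula to $\|y\|_{0,m}^2$. It is valid because, almost surely, $y\in L^2(0,t_{**};X_1)$, the drift in (5.4) lies in $L^2(0,t_{**};X_{-1})$, and the noise coefficient lies in $L^2(0,t_{**};X_0)$ (Krylov & Rozovskii 1981). The principal terms are controlled by (4.10). The Itô correction is at most $C\sigma^2(\|w\|_1^2+\|G\|_0^2)\,dt$.

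Fix $\varepsilon$ and $c_2$ small compared with $e^{-C_2}$. For small $\delta$, Young's inequality then yields
$$d\|y\|_{0,m}^2+c\|y\|_1^2\,dt\le C\big(\Upsilon\|y\|_{0,m}^2+\Phi\big)dt+d\mathcal M . \tag{5.5}$$
Here $\mathcal M$ is a continuous local martingale, and
$$\Phi=\|f_1\|_{-1}^2+\|Y\|_1^2+\Upsilon\|Y\|_0^2+\sigma^2\|G\|_0^2,\qquad\int_0^{t_{**}}\Phi\,dt=O_P(\sigma^2).$$

Put
$$\mathcal X(t)=e^{-C\int_0^t\Upsilon}\Big(\|y(t)\|_{0,m}^2+c\int_0^t\|y\|_1^2\,dt'\Big).$$
By (5.5), $\mathcal X$ is bounded by $C\int_0^t\Phi$ plus a local martingale. Stop the process when $\int\Phi$ reaches $\xi_1$ or $\mathcal X$ reaches $\xi_2$, and take expectations. This gives
$$\Pr\Big(\sup_{t\le t_{**}}\mathcal X\ge\xi_2\Big)\le\frac{C\xi_1}{\xi_2}+\Pr\Big(\int_0^{t_{**}}\Phi\,dt\ge\xi_1\Big).$$
Hence $\sup\mathcal X=O_P(\sigma^2)$.

Using (5.3) and the bound on $\int\Upsilon$, we conclude that $w$ is $O_P(\sigma)$ in the energy norm up to time $t_{**}$. In particular, the probability that $t_{**}$ is caused by $\|w\|_0$ reaching $c_2$ tends to zero. By (4.11), $\Pr(t_{**}=T)\to1$, and therefore
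$$\sup_{t\le T}\|w\|_0^2+\int_0^T\|w\|_1^2\,dt=O_P(\sigma^2). \tag{5.6}$$
Since $u-u^{\rm osc}-u^s=q_1+w$, this proves (2.6).

### 5.3. Mean velocity profile

By (2.2), the time average of a linear response with transfer function $\mathsf s$ has variance at most $C\sigma^2\sup_\omega|\mathsf s|^2$. For $u^{\rm osc}-ae$, this supremum is an integrable function of position. Hence (2.7) follows from (5.6) and the bound on $q_1$.

Now fix $\delta\le z\le\frac12$. The terms of $\nabla^\perp\psi^a$ that are linear in $a$ have bounded transfer functions, so their time averages are $O_P(\sigma)$. By (3.4), the other terms equal $UU'h\,e_x+O_P(\sigma)$. The trace of $\overline w$ is $O_P(\sigma)$ by (5.6). By (3.7) and (2.1), the fluctuation of $h$ is also $O_P(\sigma)$.

It remains to average $\langle h\rangle$. From (3.9),
$$\overline{\langle h\rangle}=\int E(z,\omega)\,\frac{\cos\omega t_1-\cos\omega t_2}{\pi(t_2-t_1)\,\omega^2}\,d\omega .$$
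The kernel has integral one and is $O((1+\omega^2)^{-1})$. Equation (3.8) gives
$$E=6\sigma^2P_0\ln(1/z)+O(\sigma^2|\gamma|)$$
for all $\omega$. For $|\gamma|z\le1$ this follows by expanding the exponential. For $|\gamma|z>1$, both $E$ and the logarithmic term are $O(\sigma^2\ln2|\gamma|)$. Hence $\overline{\langle h\rangle}=6\sigma^2P_0\ln(1/z)+O(\sigma^2)$. This proves (2.8) and completes the proof of the theorem.

The field $\overline{u^s}$ is bounded in $H^1$, so it differs from its boundary value by $O(z^{1/2})$ in $L^2(dx)$. Equation (2.8) therefore implies
$$\overline u=-6\sigma^2P_0\ln(z/\delta)\,UU'e_x+O_P(\sigma)+O(z^{1/2}). \tag{5.7}$$
The logarithmic growth that Volfson & Viñals found in the averaged perturbation series is thus present in single realizations of the nonlinear flow. It stops at distances comparable to $L$, where the profile joins the solution of (2.5).

## 6. Summary

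We have derived the streaming caused by a randomly vibrating rigid boundary from the two-dimensional Navier–Stokes equations, with an error estimate and with no cut-off in the spectrum. The boundary may be any smooth cylinder or any smooth periodic wall.

The slip velocity is finite and is given by (1.2). At leading order it agrees with (1.1) for $\omega_c=\nu/\Omega L^2$, so the effective cut-off is the rate of viscous diffusion over the size of the boundary. The Reynolds number of the streaming is $\Lambda=6\sigma^2P_0\ln(1/\delta)$, which remains of order one even as $\sigma\to0$. The outer flow is deterministic and fully nonlinear. It appears in the time average of a single realization, as does the logarithmic profile (5.7).

The result holds in probability, on finite time intervals, and at fixed $\beta$. We do not prove convergence of ensemble moments or interchange the limits $\delta\to0$ and $t\to\infty$. The regime of fixed $\sigma$, in which $\Lambda\to\infty$, is not covered. For a sharply peaked spectrum, (1.1) indicates that the logarithm exceeds the contribution of the peak only when $\ln(1/\delta)$ is larger than about $\beta$. The law (1.2) is therefore most relevant to broadband vibration.
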